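\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nt}{\widetilde N}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{The Eells--Sampson theorem for the fractional harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global regularity for the gradient flow of the $H^s$ energy of maps from a closed manifold into a closed, negatively curved submanifold $N$ of Euclidean space. The result holds in every dimension and for all smooth data when $s_0\le s<1$, where $s_0$ depends only on $N$ and the dimension of the domain. The flow converges along a sequence of times, so every homotopy class contains a smooth $s$-harmonic map. We also show that the dependence on $N$ cannot be removed: for every $s\in(0,1)$ there is a closed, negatively curved surface in Euclidean space for which the flow from $\Sph^2$ blows up in finite time. The regularity proof uses neither a Bochner formula nor a monotonicity formula. Instead, the destabilizing interaction between distant values of the map is absorbed by the dissipation between nearby values.
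\end{abstract}

\section{Introduction}
\subsection{Background.}
Let $M$ be a closed, connected Riemannian manifold of dimension $n$, and let $N\subset\R^\ell$ be a closed, connected, smooth submanifold with the induced metric. For $s\in(0,1)$ we consider the problem
\begin{equation}\label{flow}
\partial_tu=-\Pi(u)(-\Delta)^su,\qquad u(\cdot,0)=u_0,
\end{equation}
where $u:M\times[0,T)\to N$ and $\Pi(P)$ is the orthogonal projection onto $T_PN$. This is the $L^2$ gradient flow of $E_s(u)=\frac12\int_Mu\cdot(-\Delta)^su$, and its stationary solutions are the $s$-harmonic maps. We show that if $N$ is negatively curved, then all smooth solutions are global once $s$ exceeds a threshold independent of $u_0$. We also show that no single $s<1$ works for all such $N$.

For $s=1$, problem \eqref{flow} is the harmonic map heat flow. Eells and Sampson \cite{ES} proved that if $N$ has nonpositive sectional curvature, then this flow is smooth for all time and converges, along a sequence of times, to a harmonic map homotopic to $u_0$. Without the curvature assumption it can blow up \cite{CDY}. It is natural to ask what remains of their theorem when $s<1$.

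Fractional harmonic maps were introduced by Da Lio and Rivi\`ere \cite{DR}. Partial regularity for maps into spheres is proved in \cite{MS,MPS}, and small-energy estimates that are uniform as $s\to1$ in \cite{BC}. Existence in homotopy classes was studied in \cite{MaS} for the scale-invariant $W^{s,n/s}$ energy.

For the flow, Schikorra, Sire and Wang \cite{SSW} constructed global weak solutions with values in spheres and homogeneous manifolds. In the critical case $n=1$, $s=1/2$, Wettstein \cite{W} proved global existence for small energy, and Struwe \cite{St} constructed global solutions of arbitrary energy with at most finitely many singular points. Sire, Wei and Zheng \cite{SWZ} conjectured that the half-harmonic flow from $\R$ into $\Sph^1$ has no finite-time singularities, and global existence in that case appears in the recent preprint \cite{G}. In higher dimensions, higher differentiability under a smallness hypothesis is obtained in \cite{KNS}. As pointed out in \cite{HSSW}, no monotonicity formula is available for \eqref{flow}, and the partial regularity theorems of \cite{HSSW,DHSW} concern a different flow, built on $(\partial_t-\Delta)^s$. When $n>2s$, we know of no earlier theorem giving global smooth solutions of \eqref{flow} for all smooth data, for any closed target. The possibility of finite-time singularities for $s=1/2$ is recorded as open in \cite{St,KMS}.

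The difficulty is that $E_s$ measures chords of $N$ rather than geodesics. For the unit circle, $u=e^{i\phi}$ satisfies
\[
\partial_t\phi(x)=\mathrm{p.v.}\int_M\sin\big(\phi(y)-\phi(x)\big)K(x,y)\,dy,
\]
where $K>0$ is the kernel of $(-\Delta)^s$. The linearized kernel $\cos(\phi(y)-\phi(x))K(x,y)$ is diffusive between nearby values, but can have the wrong sign between distant ones. The usual maximum principles are therefore lost. Moreover, the energy is supercritical when $n>2s$.

\subsection{Main Results.}
We call $N$ \emph{negatively curved} if all its sectional curvatures are negative. Closed curves satisfy this condition vacuously and are included.

\begin{thm}\label{reg}
Let $N\subset\R^\ell$ be negatively curved and let $n\ge1$. There is $s_0=s_0(n,N)<1$ such that the following holds for every $s\in[s_0,1)$, every closed $n$-manifold $M$ and every $u_0\in C^\infty(M,N)$. Problem \eqref{flow} has a unique smooth solution on $M\times[0,\infty)$, and
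\[
\sup_{t\ge0}\|u(\cdot,t)\|_{C^k}<\infty\qquad\text{for every }k.
\]
Along a sequence $t_j\to\infty$, the solution converges in $C^\infty$ to an $s$-harmonic map homotopic to $u_0$. In particular, every homotopy class of maps $M\to N$ contains a smooth $s$-harmonic map.
\end{thm}

\begin{rem}
The threshold does not depend on the metric of $M$, on the homotopy class, or on any norm of $u_0$. Since \eqref{flow} decouples for product embeddings, the theorem also holds for products of negatively curved targets, such as the flat torus $(\Sph^1)^m\subset\R^{2m}$.
\end{rem}

The second theorem shows that the literal analogue of the Eells--Sampson theorem is false for every $s<1$.

\begin{thm}\label{blow}
For every $s\in(0,1)$ there are a closed surface $N\subset\R^\ell$ with negative Gauss curvature and a smooth, null-homotopic map $u_0:\Sph^2\to N$ such that the smooth solution of \eqref{flow} has a finite maximal time $T_*$, and
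\[
\limsup_{t\to T_*}\|\nabla u(\cdot,t)\|_{L^\infty}=\infty.
\]
The curvature of $N$ can be taken arbitrarily close to $-1$.
\end{thm}

\begin{rem}
Taking $M=\Sph^2\times M'$ and maps independent of the second variable gives blowup in every dimension $n\ge2$. Thus, for $n\geq 2$, the threshold in Theorem \ref{reg} cannot be chosen independently of $N$.
\end{rem}

Section \ref{prelim} contains the local theory and the estimate that controls distant values by nearby ones. Theorems \ref{reg} and \ref{blow} are proved in \S\ref{secreg} and \S\ref{secblow}. The last section lists some questions that remain.

\section{Preliminaries}\label{prelim}
We write $\Lambda=(-\Delta)^s$ and $\eps=1-s$. For a function $v$ and a pair of points $(x,y)$, we set $[v]=v(x)-v(y)$ and $\bar v=\frac12(v(x)+v(y))$. The average over a set $S$ is denoted by $\avg_S$.

\subsection{The Operator and Short-Time Existence.}
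Let $p_\tau$ be the heat kernel of $M$ and put $K=\frac{s}{\Gamma(1-s)}\int_0^\infty p_\tau\,\tau^{-1-s}d\tau$. For smooth $v$ and $w$,
\[
\Lambda v(x)=\mathrm{p.v.}\int_M[v]K\,dy,\qquad \int_Mw\cdot\Lambda v=\frac12\iint[v]\cdot[w]\,K;
\]
see for instance \cite{CFS}. On $\R^n$ the kernel is
\[
K_0=c_{n,s}|x-y|^{-n-2s},\qquad c_{n,s}=\frac{4^ss\,\Gamma(n/2+s)}{\pi^{n/2}\Gamma(1-s)}.
\]
For $s\ge3/4$, the ratio $c_{n,s}/\eps$ is bounded above and below by positive dimensional constants.

We use the following standard facts. The kernel $K$ is positive, symmetric and smooth off the diagonal. By the small-time asymptotics of $p_\tau$,
\begin{equation}\label{asym}
K(x,y)\operatorname{dist}(x,y)^{n+2s}\to c_{n,s}\quad\text{uniformly as }\operatorname{dist}(x,y)\to0.
\end{equation}
The operator $\Lambda$ is pseudodifferential of order $2s$ \cite{Se}, and so are its commutators with vector fields. Hence $K$ remains $O(\operatorname{dist}^{-n-2s})$ after any number of derivatives $X_x+X_y$, where $X$ is a smooth vector field.

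The semigroup $S_t=e^{-t\Lambda}$ is the expectation of $e^{t^{1/s}\xi\Delta}$, where $\xi$ is a positive stable variable with $\mathbb E\,\xi^{-a}=\Gamma(1+a/s)/\Gamma(1+a)$. Interior estimates for the heat equation therefore give
\begin{align}
\|S_tv\|_{C^{k+a}}&\le C(M,s,k,a)\,(1+t^{-a/2s})\|v\|_{C^k},&&k=0,1,\dots,\ a\ge0,\label{smooth}\\
\|\nabla^jS_tv\|_{L^\infty}&\le\big(C_nt^{-j/2s}+C_M\big)\|v\|_{L^\infty},&&j=1,2,\ s\ge3/4.\label{smooth2}
\end{align}
The leading constant in \eqref{smooth2} is dimensional because small balls in $M$ are nearly Euclidean.

Let $\pi$ be a smooth, compactly supported extension of the nearest point projection onto $N$. Define
\begin{equation}\label{nonlin}
\mathcal N(u)=\Lambda\pi(u)-d\pi(u)\Lambda u=\int_MA\big(u(x),u(y)\big)\big([u],[u]\big)K\,dy,
\end{equation}
where the smooth, bounded family of bilinear maps $A$ comes from Taylor's formula for $\pi$. If $u$ takes values in $N$, then $\mathcal N(u)$ is the normal part of $\Lambda u$, and \eqref{flow} reads
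\begin{equation}\label{semi}
\partial_tu+\Lambda u=\mathcal N(u).
\end{equation}

\begin{prop}\label{local}
Let $s\in(0,1)$ and $u_0\in C^\infty(M,N)$, with no assumption on the curvature. Then \eqref{flow} has a unique maximal smooth solution on $[0,T_*)$, and
\begin{equation}\label{energy}
E_s(u(t))+\int_0^t\!\!\int_M|\partial_tu|^2=E_s(u_0).
\end{equation}
If $\sup_{t<T_*}\|\nabla u\|_{L^\infty}<\infty$, then $T_*=\infty$ and every $C^k$ norm is bounded uniformly in time.
\end{prop}
\begin{proof}
Fix $\alpha\in(s,\min\{1,2s\})$. Differentiating \eqref{nonlin} along $X$ amounts to applying $X_x+X_y+\operatorname{div}X(y)$ to the integrand. Since $2\alpha>2s$, it follows that $\mathcal N:C^{k+\alpha}\to C^k$ is Lipschitz on bounded sets. For $k\ge1$, each resulting term has at most one factor containing $k$ derivatives of $u$, so
\begin{equation}\label{tame}
\|\mathcal N(u)\|_{C^k}\le C\big(\|u\|_{C^{k-1+\alpha}}\big)\big(1+\|u\|_{C^{k+\alpha}}\big).
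\end{equation}
The function $t^{-\alpha/2s}$ is integrable at zero. Thus \eqref{smooth} and the contraction principle solve \eqref{semi} uniquely for a short time in each $C^{k+\alpha}$. By \eqref{tame}, induction and the singular Gronwall inequality, the solution is smooth as long as its $C^\alpha$ norm is bounded.

While $u$ is near $N$, the function $w=u-\pi(u)$ satisfies $\partial_tw+\Lambda w=-d\pi(u)\mathcal N(u)$. The right-hand side is orthogonal to $w$, so $\|w\|_{L^2}$ is nonincreasing and $w=0$. Identity \eqref{energy} follows from \eqref{flow}.

Finally, suppose that the $C^{k-1+\alpha}$ norm is uniformly bounded. Duhamel's formula on $[t-\tau,t]$, with $\tau\le 1$, gives
\[
\|u(t)\|_{C^{k+\alpha}}\le C_\tau+C\tau^{1-\alpha/2s}\sup_{t'\le t}\|u(t')\|_{C^{k+\alpha}}.
\]
Choosing $\tau$ small proves the uniform bounds by induction.
\end{proof}

\subsection{Convex Functions on the Universal Cover.}
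From here to the end of \S\ref{secreg}, $N$ is negatively curved and $s\ge3/4$. Constants $C,c$ depend only on $n$ and $N$ unless stated otherwise. Dilating $N$ dilates the solutions of \eqref{flow}, so we may assume that its sectional curvatures are at most $-1$.

Let $(\Nt,g)$ be the universal cover, $d$ its distance, and $\iota:\Nt\to\R^\ell$ the induced isometric immersion. For $p\in\Nt$ set
\[
f_p=\cosh d(\cdot,p),\qquad F_p=f_p-1,\qquad V_p=d\iota(\nabla f_p).
\]
We omit the subscript when $p$ is fixed. Hessian comparison and the triangle inequality give
\begin{equation}\label{hess}
|\nabla f|\le f,\qquad fg\le\nabla^2f\le Cfg,\qquad f_{p'}\le e^{d(p,p')}f_p.
\end{equation}
Let $\dd_p(P,Q)$ be the infimum of $\int f_p$, with respect to arclength, over all paths from $P$ to $Q$. This is a metric on $\Nt$.

\begin{lem}\label{geom}
Write $d=d(P,Q)$, and use $[\,\cdot\,]$ and bars for the pair $(P,Q)$. Then
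\begin{equation}\label{metric}
\max\big\{|[f]|,\ f(P)(1-e^{-d})\big\}\le\dd(P,Q)\le2\bar f\min\{d,1\}.
\end{equation}
There is $\delta=\delta(N)\in(0,1]$ such that, when $d\le\delta$,
\begin{equation}\label{short}
|[\iota]|\ge\tfrac12d,\qquad[\iota]\cdot[V]\ge\tfrac12\bar fd^2,\qquad\big|[\iota]\cdot\bar V-[f]\big|\le C\bar fd^2.
\end{equation}
\end{lem}
\begin{proof}
The lower bounds in \eqref{metric} follow from $|\nabla f|\le f$. Let $\gamma$ be the unit speed geodesic from $P$ to $Q$. Along $\gamma$, convexity gives $\int f\le\bar fd$, and \eqref{hess} gives $\int f\le\int f''\le2\bar f$. This proves \eqref{metric}.

The second fundamental form $\mathrm{II}$ is bounded, so $\iota(Q)-\iota(P)=d\,(\iota\circ\gamma)'(\tau)+O(d^2)$ for every $\tau\in[0,d]$. Also $(V\circ\gamma)'=d\iota(\nabla_{\gamma'}\nabla f)+\mathrm{II}(\gamma',\nabla f)$, and the last term is normal to $N$. Hence
\[
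(\iota(Q)-\iota(P))\cdot(V\circ\gamma)'\ge(d-Cd^2)f(\gamma).
\]
Since $f(\gamma)\ge e^{-\delta}\bar f$, the first two claims in \eqref{short} follow for small $\delta$. The third follows from the same expansion of $\iota$ and Taylor's formula for $f$ at each endpoint.
\end{proof}

\subsection{Short and Long Pairs.}
We need the Poincar\'e inequality of Bourgain, Brezis and Mironescu \cite{BBM} for maps into a metric space. Its constant stays bounded as $s\to1$.

\begin{lem}\label{poinc}
Let $B\subset\R^n$ be a ball of radius $\varrho$, let $U$ be a continuous map from $B$ into a metric space, and let $\dd$ denote the distance between $U(x)$ and $U(y)$. For $j=1,2$,
\[
\iint_{B\times B}\dd^j\le C\varrho^{n+j-2\eps}\iint_{B\times B}\dd^j|x-y|^{2-j}K_0.
\]
\end{lem}
\begin{proof}
Put
\[
a(r)=r^{-j}\int_{\Sph^{n-1}}\int_{\{x\in B:\,x+re\in B\}}\dd\big(U(x),U(x+re)\big)^j\,dx\,de.
\]
Inserting midpoints gives $a(2r)\le a(r)$. Hence the numbers $a_i=\int_{2^{-i}\varrho}^{2^{1-i}\varrho}a(r)\,dr/r$, $i\ge0$, are nondecreasing. For every $i$, the integral on the right-hand side is at least
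\[
c_{n,s}\sum_{k\ge i}(2^{-k}\varrho)^{2\eps}a_i\ge c\,(2^{-i}\varrho)^{2\eps}a_i.
\]
The left-hand side is at most $\sum_i(2^{1-i}\varrho)^{n+j}a_i$, and the result follows.
\end{proof}

Apply the lemma with $n=1$, $j=2$ to dyadic subintervals shrinking to the endpoints of $I=[a,b]$. Since $2s-1\ge1/2$, summing gives Morrey's inequality
\begin{equation}\label{morrey}
\dd\big(U(a),U(b)\big)^2\le C\eps|I|^{2s-1}\iint_{I\times I}\dd^2|x-y|^{-1-2s}.
\end{equation}

Now let $U:\overline B\to\Nt$ be smooth. Abbreviate $f=f_p(U)$, $d=d(U(x),U(y))$ and $\dd=\dd_p(U(x),U(y))$. We call $(x,y)$ \emph{short} if $d\le\delta$ and \emph{long} otherwise, and we set
\[
\D(B)=\iint_{B\times B,\ \mathrm{short}}\bar fd^2K_0.
\]
The next lemma is the main estimate. It is related to the reverse oscillation inequality of Mironescu and Van Schaftingen \cite{MVS}, which also comes from Morrey's inequality on lines. We need the weight $f$ and, above all, the factor $\eps$.

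\begin{lem}\label{longlem}
If $B$ has radius $\varrho\le1$, then
\begin{align}
\iint_{B\times B,\ \mathrm{long}}\bar fK_0&\le C\eps\,\D(B),\label{long}\\
\iint_{B\times B}\dd\,|x-y|K_0&\le C\Big(\D(B)\int_Bf\Big)^{1/2}+C\varrho\,\D(B),\label{L1}\\
\iint_{B\times B}d&\le C+C\iint_{B\times B}|[\iota(U)]|^2K_0.\label{lift}
\end{align}
\end{lem}
\begin{proof}
For a suitably normalized invariant measure $dI$ on the chords $I$ of $B$,
\[
\iint_{B\times B}G\,dx\,dy=\int\!\!\iint_{I\times I}G\,|x-y|^{n-1}\,dx\,dy\,dI.
\]
Fix a chord. Starting at one end, cut it into consecutive intervals $I_i$, ending each interval when $U$ first reaches distance $\delta/4$ from its value at the start of that interval. There are finitely many intervals. We call an interval complete if the distance $\delta/4$ is reached; only the last one can fail to be complete. By \eqref{morrey}, a complete interval satisfies
\begin{equation}\label{complete}
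|I_i|^{1-2s}\le C\eps\iint_{I_i\times I_i}d^2|x-y|^{-1-2s}.
\end{equation}

On the union of two adjacent intervals, all pairs are short and $f$ varies by at most a factor $e^\delta$. Suppose that $x\in I_i$ and that $(x,y)$ is long, with $y>x$. Then $I_{i+1}$ is complete and separates $x$ from $y$. Therefore
\[
\int_{I_i}\int_{y>x,\ \mathrm{long}}\frac{f(x)\,dy\,dx}{|x-y|^{1+2s}}
\le\frac{|I_{i+1}|^{1-2s}}{2s(2s-1)}\sup_{I_i}f
\le C\eps\iint_{I_{i+1}\times I_{i+1}}\frac{\bar fd^2}{|x-y|^{1+2s}}.
\]
For $y<x$ we use $I_{i-1}$. Summing over $i$ and integrating over chords proves \eqref{long}.

For \eqref{L1} we use \eqref{metric}. On short pairs, apply the Cauchy--Schwarz inequality and $\int_B|x-y|^2K_0\,dy\le C$. On long pairs, apply \eqref{long}.

If a chord has $k$ complete intervals, then $d\le\delta(k+1)$ on it. As $|I_i|^{1-2s}\ge1/2$, inequality \eqref{complete} and the first bound in \eqref{short} give $k\le C\eps\iint_{I\times I}|[\iota(U)]|^2|x-y|^{-1-2s}$. Integrating over chords proves \eqref{lift}.
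\end{proof}

\section{Proof of Theorem \ref{reg}}\label{secreg}
\subsection{Strategy of the Proof.}
By Proposition \ref{local}, the task is to bound $\nabla u$. Lift $u$ to a map $U$ from the universal cover $\widetilde M$ into $\Nt$. When $s=1$, each $F_p(U)$ is a subsolution of the heat equation. We show that for $s$ near $1$ this remains true against any fixed test function, up to an error that is small \emph{relative to} $\iint f_p(U)$. This is what makes $s_0$ independent of the data.

We then show that the average of $F_p(U)$ drops by a large factor on a smaller cylinder, after a change of the center $p$. Iterating gives small mean oscillation at all small scales, which is incompatible with a large gradient. Testing with a Green function and moving the center are classical devices for systems with quadratic growth; see \cite{HKW,GS,Ca}.

\subsection{Local Inequalities.}
Fix $s$ and use the coordinates $(x,t)\mapsto(\exp_{x_0}(rx),\,t_0+r^{2s}t)$, where $r^{2s}\le t_0<T_*$. Write the volume element as $r^n\mu(x)\,dx$, and put $K_r=r^{n+2s}K\mu(x)\mu(y)$. By \eqref{asym}, there is $r_1=r_1(M,s)\le1$, smaller than the injectivity radius, such that for $r\le r_1$ and $0<h\le1$,
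\[
|\mu-1|\le\eps\ \text{ on }B_1,\qquad|K_r-K_0|\le\eps K_0\ \text{ on }B_1\times B_1,\qquad
r^{2s}\int_{\operatorname{dist}(x,y)\ge hr}K\,dy\le C\eps h^{-2}.
\]
Let $R\le1$ and let $w$ be a tangent field along $u$ supported in $B_{R-h}$. Since $N$ is bounded,
\begin{equation}\label{weak}
\Big|\int\partial_tu\cdot w\,\mu\,dx+\frac12\iint_{B_R\times B_R}[u]\cdot[w]\,K_r\Big|\le C\eps h^{-2}\int|w|\,dx.
\end{equation}
We call $U$, in these coordinates, a \emph{local solution at scale $r$}. Set
\[
Q_\rho=B_\rho\times(-\rho^{2s},0],\qquad \mathcal I=\iint_{Q_1}f_p(U)\,dx\,dt.
\]

\begin{lem}\label{sub}
If $\eps\le\eps_1(n,N)$, then every local solution and every $p$ satisfy
\begin{equation}\label{cacc}
\int_{-1/2}^0\D(B_{7/8})\,dt\le C\mathcal I.
\end{equation}
Moreover, let $0\le\eta\in C_c^\infty(B_{3/4}\times[-\frac12,0])$. There is a number $e_\eta(s)$, depending only on $\eta,s,n,N$ and tending to $0$ as $s\to1$, such that for $-\frac12\le t_1\le t_2\le0$,
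\begin{equation}\label{subsol}
\int\eta F\mu\,dx\Big|_{t_1}^{t_2}+\frac18\int_{t_1}^{t_2}\!\!\iint_{B_{7/8}\times B_{7/8},\ \mathrm{short}}\bar\eta\,\bar fd^2K_0
\le\int_{t_1}^{t_2}\!\!\int F(\partial_t\eta+\Delta\eta)+e_\eta(s)\,\mathcal I.
\end{equation}
Here $\Delta$ is the Euclidean Laplacian.
\end{lem}
\begin{proof}
For a cutoff $\eta\ge0$, take $w=\eta V(U)$ in \eqref{weak}. Then $\partial_tu\cdot w=\eta\,\partial_tF$ and $[w]=\bar\eta[V]+[\eta]\bar V$. By \eqref{short} and the boundedness of $N$,
\begin{equation}\label{pairs}
\begin{aligned}
[u]\cdot[w]&\ge\tfrac12\bar\eta\,\bar fd^2+[\eta][F]-C|[\eta]|\bar fd^2&&\text{on short pairs},\\
|[u]\cdot[w]|&\le C\|\eta\|_{L^\infty}\bar f&&\text{on long pairs}.
\end{aligned}
\end{equation}

Let $\frac12\le\rho<R\le1$ and $\eta=\zeta^2$. Here $0\le\zeta\le1$, $\zeta=1$ on $Q_\rho$, $\zeta$ is supported in $B_{(\rho+R)/2}\times(-R^{2s},0]$, and $|\nabla\zeta|+|\partial_t\zeta|\le C/(R-\rho)$. We have $|[\eta]|\le2|[\zeta]|\bar\eta^{1/2}$ and $|[F]|\le2\bar fd$. Thus the first expression in \eqref{pairs} is at least $\frac14\bar\eta\,\bar fd^2-C[\zeta]^2\bar f$. Put $Y(R)=\int_{-R^{2s}}^0\D(B_R)\,dt$. Integrating \eqref{weak} in time and using \eqref{long}, we obtain
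\[
Y(\rho)\le C\eps\,Y(R)+C(R-\rho)^{-2}\mathcal I.
\]
The function $Y$ is bounded because $U$ is smooth. If $C\eps\le1/8$, iteration along the radii $1-2^{-i-3}$ gives $Y(7/8)\le C\mathcal I$, and hence \eqref{cacc}.

Now let $\eta$ be as in the statement, and take $R=7/8$ and $\D=\D(B_{7/8})$. Splitting the integral at $|x-y|=\eps^{1/3}$ gives
\[
\iint_{\mathrm{short}}|[\eta]|\bar fd^2K_r\le C_\eta\eps^{1/3}\Big(\D+\int_{B_1} f\Big).
\]
By \eqref{long}, the integrals of $|[u]\cdot[w]|K_r$ and $|[\eta][F]|K_r$ over long pairs are at most $C_\eta\eps\D$. By \eqref{metric} and \eqref{L1}, replacing $K_r$ with $K_0$ in $\iint[\eta][F]K_r$ costs at most $C_\eta\eps(\D+\int_{B_1} f)$. Finally,
\[
-\frac12\iint_{B_{7/8}\times B_{7/8}}[\eta][F]K_0=\int_{B_{7/8}}F\,\big(-(-\Delta)^s\eta+O_\eta(\eps)\big)\,dx,
\]
and $-(-\Delta)^s\eta\to\Delta\eta$ uniformly as $s\to1$. Integrating in time and using \eqref{cacc} and $|\mu-1|\le\eps$ proves \eqref{subsol}.
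\end{proof}

\subsection{Decay of the Mean Oscillation.}
\begin{prop}\label{step}
There is $C_0=C_0(n,N)$ with the following property. For each $\lambda\in(0,\frac12]$ there are an integer $J$ and a number $\eps_\lambda\in(0,\eps_1]$, depending only on $\lambda,n,N$, such that if $\eps\le\eps_\lambda$, $U$ is a local solution, $p\in\Nt$ and $a=\avg_{Q_1}F_p(U)$, then:
\begin{enumerate}
\item[(a)] $\avg_{B_r}F_p(U(\cdot,0))\le C_0a+\lambda$ for all $r\in[2^{-2J-1},\frac12]$;
\item[(b)] there are $\theta\in[2^{-2J},\frac12]$ and $p'\in\Nt$ with $\avg_{Q_\theta}F_{p'}(U)\le\lambda(1+a)$.
\end{enumerate}
\end{prop}
\begin{proof}
We will choose large constants $D$, $A$ and $J$, in that order, with $A\ge2$ and $A2^{-J}\le\frac12$. We then choose $\eps_\lambda\le1/(4J)$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $s\to1$ with $J$ fixed, uniformly in $U$ and $p$.

Fix $\chi\in C_c^\infty(B_{3/4}\times(-\frac12,0])$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}\times[-\frac14,0]$. Let $\Phi$ be the Euclidean heat kernel, and consider the finitely many test functions
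\[
\Psi_\theta(x,t)=\chi(x,t)\,\Phi(x,\theta^2-t),\qquad\theta=\theta_j=2^{-j},\quad0\le j\le2J.
\]
They satisfy $|(\partial_t+\Delta)\Psi_\theta|\le C$. If $\theta\le\frac14$ and $t\ge-4\theta^2$, this expression is supported in $|x|\ge\frac12$, and the bound improves to $C\theta$. Inequality \eqref{subsol} with $t_1=-\frac12$ gives
\begin{equation}\label{green}
\sup_t\int\Psi_\theta F\,dx+\int\!\!\iint_{B_{7/8}\times B_{7/8},\ \mathrm{short}}\overline{\Psi}_\theta\,\bar fd^2K_0\le Ca+o(1)(1+a).
\end{equation}
Choosing $\theta\in[r,2r]$ proves (a), since then $\Psi_\theta(\cdot,0)\ge cr^{-n}$ on $B_r$. We may also assume that the right-hand side of \eqref{green}, and hence $\sup_t\int\Psi_\theta f$, is at most $C\mathcal I$.

\emph{Choice of the scale.} For $J<j\le2J$ we have $\Psi_{\theta_{2J}}\ge c_A\theta_j^{-n}$ on $B_{A\theta_j}\times[-4\theta_j^2,-2\theta_j^2]$. These $J$ time intervals are disjoint. By \eqref{green}, there are $\theta=\theta_j$ and $t_1\in[-4\theta^2,-2\theta^2]$ such that, at time $t_1$,
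\[
\D(B_{A\theta})\le C_A\theta^{n-2}\mathcal I/J,\qquad\int_{B_{A\theta}}f\le C_A\theta^n\mathcal I.
\]
Note that $\theta^{-2\eps}\le2$. Lemma \ref{poinc} with $j=1$, together with \eqref{L1}, now provides a value $q$ of $U(\cdot,t_1)$ for which
\begin{equation}\label{near}
\int_{B_{A\theta}}\dd_p\big(U(x,t_1),q\big)\,dx\le C_AJ^{-1/2}\theta^n\mathcal I.
\end{equation}

\emph{Choice of the center.} Let $p'$ lie on the geodesic from $p$ to $q$, at distance $\min\{D,d(p,q)\}$ from $p$. Then $f_{p'}\le e^Df_p$. We claim that
\begin{equation}\label{move}
F_{p'}(P)\le Ce^{-D}f_p(P)+Ce^D\dd_p(P,q)\qquad\text{for all }P\in\Nt.
\end{equation}
If $d(P,q)\ge1$, then $f_p(P)\le2\dd_p(P,q)$ by \eqref{metric}, which gives the claim. If $d(P,q)\le1$ and $p'=q$, then $F_{p'}(P)\le d(P,q)\le2\dd_p(P,q)$. In the remaining case,
\[
d(P,p')\le1+d(p,q)-D\le2+d(P,p)-D,
\]
so $f_{p'}(P)\le2e^{2-D}f_p(P)$. This proves \eqref{move}.

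At time $t_1$, comparing the two Gaussians gives $\Psi_\theta\le Ce^{-A^2/30}\Psi_{4\theta}$ outside $B_{A\theta}$. Using \eqref{near} and \eqref{move} inside this ball, we get
\[
\int\Psi_\theta F_{p'}\,dx\Big|_{t=t_1}\le C\big(e^{-D}+e^{D-A^2/30}+C_Ae^DJ^{-1/2}\big)\mathcal I.
\]
Apply \eqref{subsol} with center $p'$ and $\eta=\Psi_\theta$, from $t_1$ to any $t\in(-\theta^{2s},0]$. This is allowed because $\theta^{2s}\le2\theta^2$. The right-hand side is at most $(C\theta+o(1))e^D\mathcal I$. Since $\Psi_\theta\ge c\theta^{-n}$ on $Q_\theta$,
\[
\avg_{Q_\theta}F_{p'}\le C\Big(e^{-D}+e^{D-A^2/30}+e^D\big(C_AJ^{-1/2}+2^{-J}+o(1)\big)\Big)(1+a).
\]
Choosing the constants in the stated order proves (b).
\end{proof}

To start the iteration we need a bound at one fixed scale. It may depend on the data, but not on time.

\begin{prop}\label{top}
Let $\eps\le\eps_1$, and fix $r_0\le r_1/4$ with $r_0^{2s}<T_*$. There is $a_0<\infty$ such that each local solution at scale $r_0$ obtained from $u$ satisfies $\avg_{Q_1}F_p(U)\le a_0$ for some $p$.
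\end{prop}
\begin{proof}
In this proof, constants may also depend on $M,s,r_0$ and $u_0$. We first work on $\widetilde M$ in the original variables. By \eqref{lift} at scale $4r_0$ and \eqref{energy}, for every $z=(x,t)$ there is $p(z)\in U(B_{4r_0}(x),t)$ with $\int_{B_{4r_0}(x)}d(U(y,t),p(z))\,dy\le C$. The bound on $\partial_tu$ in \eqref{energy} extends this to
\begin{equation}\label{typical}
\int_{B_{4r_0}(x)}d\big(U(y,t'),p(z)\big)\,dy\le C\qquad\text{for }|t-t'|\le1,\quad 0\le t'<T_*.
\end{equation}
In particular, $d(p(x,t),p(x',t'))\le C$ when $\operatorname{dist}(x,x')\le r_0$ and $|t-t'|\le1$.

Let $G_r(z)$ be the integral of $f_{p(z)}(U)$ over $B_r(x)\times(\max\{t-r^{2s},0\},t]$. For $T<T_*$, let $G$ be the supremum of $G_{r_0/2}(x,t)$ over all $x$ and all $t\le T$. It is finite because $U$ is uniformly Lipschitz up to time $T$. A covering by smaller cylinders and \eqref{hess} give
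\begin{equation}\label{cover}
G_{r_0}(x,t)\le CG\qquad(t\le T).
\end{equation}

Suppose that $t\ge r_0^{2s}$. Pass to the local solution at $z$ and scale $r_0$, with $p=p(z)$. Cover $B_{1/2}$ by balls $B\subset B_{7/8}$ of radius $\varrho\le1/8$ with bounded overlap. By \eqref{typical}, at each time we have $f\le C_\varrho$ on at least half of each ball. Since $|[f]|\le\dd$, Lemma \ref{poinc} gives
\[
\int_Bf\le C_\varrho|B|+\frac2{|B|}\iint_{B\times B}\dd\le C_\varrho|B|+C\varrho^{1/2}\iint_{B\times B}\dd\,|x-y|K_0.
\]
Sum over the balls and integrate in time. By \eqref{L1}, \eqref{cacc} and \eqref{cover},
\[
G_{r_0/2}(z)\le C_\varrho+C\varrho^{1/2}G.
\]
For $t\le r_0^{2s}$, the left-hand side is bounded independently of $T$. Choosing $\varrho$ small therefore bounds $G$ independently of $T$, and \eqref{cover} completes the proof.
\end{proof}

\subsection{The Gradient Bound.}
We write $|\nabla u|$ for the operator norm of the differential.

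\begin{lem}\label{record}
There are $\sigma=\sigma(n,N)>0$ and $L_0=L_0(M,N,s)$ with the following property. Suppose that
\[
L=|\nabla u(x_0,t_0)|=\max_{M\times[0,t_0]}|\nabla u|\ge L_0,\qquad t_0\ge L^{-2s}.
\]
Then, in normal coordinates at $x_0$, we have $\avg_{B_{1/L}}F_p(U(\cdot,t_0))\ge\sigma$ for all $p$.
\end{lem}
\begin{proof}
For large $L$ and $t\le t_0$, formulas \eqref{nonlin} and \eqref{asym} give
\[
|\mathcal N(u)|\le C\int_M\min\{L^2\operatorname{dist}^2,1\}K\,dy\le CL^{2s}.
\]
For $\tau\in(0,1)$, write $u(t_0)=v+w$ with $v=S_{\tau L^{-2s}}u(t_0-\tau L^{-2s})$. By Duhamel's formula and \eqref{smooth2}, $|\nabla w|\le C\tau^{1/3}L+C\,C_M$. Fix $\tau=\tau(n,N)$ small and then $L_0$ large, so that
\[
|\nabla w|\le L/4,\qquad|\nabla^2v|\le C_1L^2,\qquad C_1=C_1(n,N)\ge1.
\]
Follow the geodesic from $x_0$ in a direction that realizes $|\nabla u|$, for a distance $r=1/(2C_1L)$. The map $u$ changes by at least
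\[
\tfrac34Lr-\tfrac12C_1L^2r^2-\tfrac14Lr=\frac1{8C_1}=:c_1.
\]
For any $p$, one of the two endpoints satisfies $d(U,p)\ge c_1/2$. Since $U$ is $L$-Lipschitz, $d(U,p)\ge c_1/4$ on the ball of radius $c_1/(4L)$ about that endpoint. This ball is contained in $B_{1/L}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Fix $\lambda\le\frac12$ with $(2C_0+2)\lambda<\sigma$, and set $s_0=\max\{\frac34,1-\eps_\lambda\}$. This number depends only on $n$ and $N$. Let $s\ge s_0$, take $r_0$ and $a_0$ from Proposition \ref{top}, and fix $(x_0,t_0)$ with $r_0^{2s}\le t_0<T_*$.

Apply Proposition \ref{step}(b) repeatedly at this point. We obtain centers $p_i$ and scales $\rho_i$, with $\rho_0=r_0$ and $2^{-2J}\le\rho_{i+1}/\rho_i\le\frac12$. The average of $F_{p_i}(U)$ on the cylinder at scale $\rho_i$ is at most $\lambda^ia_0+2\lambda$.

Choose $i_0$ with $C_0\lambda^{i_0}a_0\le\lambda$, and put $r_*=2^{-2Ji_0-1}r_0$. Each $r\le r_*$ lies in $[\rho_{i+1}/2,\rho_i/2]$ for some $i\ge i_0$. By Proposition \ref{step}(a),
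\[
\inf_p\ \avg_{B_r}F_p(U(\cdot,t_0))\le(2C_0+2)\lambda<\sigma\qquad\text{for all }r\le r_*.
\]
The radius $r_*$ does not depend on $(x_0,t_0)$. If $\nabla u$ were unbounded on $M\times[0,T_*)$, there would be points as in Lemma \ref{record} with $L$ arbitrarily large and $t_0\ge r_0^{2s}$. Taking $r=1/L$ gives a contradiction.

Proposition \ref{local} now gives global existence and the uniform $C^k$ bounds. By \eqref{energy}, $\|\partial_tu(t_j)\|_{L^2}\to0$ along some sequence $t_j\to\infty$. A subsequence of $u(t_j)$ converges in $C^\infty$ to a map $u_\infty$ with $\Pi(u_\infty)\Lambda u_\infty=0$. Uniform convergence implies that $u_\infty$ is homotopic to $u_0$.
\end{proof}

\section{Proof of Theorem \ref{blow}}\label{secblow}
\subsection{Strategy of the Proof.}
Fix $s\in(0,1)$; constants may now depend on $s$. We embed a large, nearly hyperbolic disc close to a long, thin tube with a rounded tip. Most of the length of its circles is stored in a corrugation of frequency $k$ and amplitude of order $1/k$, as in Nash's construction \cite{N1}. The corrugation contributes fully to the induced metric. Its contribution to \eqref{flow}, however, is only $O(k^{2s-2})$.

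For rotationally symmetric maps into this disc, the flow reduces to a scalar equation with a comparison principle. Symmetry pins the poles of $\Sph^2$ to the tip, while a barrier forces points arbitrarily close to the poles far down the tube in finite time. The use of a collapsing barrier follows Chang, Ding and Ye \cite{CDY}.

\subsection{Constructing the Barrier.}
We begin with the profile of the tube. Let $h_0(\psi)=(\sinh^2\psi-4\psi^4)^{1/2}$, extended as an odd analytic function near $0$. Then $h_0'(0)=1$ and
\[
1-h_0'(\psi)^2-4\psi^2=7\psi^2+O(\psi^4).
\]
Fix $a>0$ so small that $\sinh2a<\frac12$, and that both $h_0'$ and this last expression are positive on $(0,2a]$. Choose a smooth function $m$ with $0\le m'\le1$, such that $m(\psi)=\psi$ on $[0,a]$, $m$ is constant on $[2a,\infty)$, and $\psi-m(\psi)=e^{-1/(\psi-a)}$ just to the right of $a$. For $\psi\ge0$ define
\[
h=h_0(m),\qquad q=m^2,\qquad H=(\sinh^2\psi-\sinh^2m)^{1/2},\qquad\gamma=\int_0^\psi(1-h'^2-q'^2)^{1/2}.
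\]
These functions are smooth and nondecreasing, and
\begin{equation}\label{isom}
\gamma'^2+h'^2+q'^2=1,\qquad h^2+4q^2+H^2=\sinh^2\psi.
\end{equation}
The function $h$ has a smooth odd extension, and $\gamma,q,H$ have smooth even extensions. For $\psi>0$ we have $h>0$ and $\gamma'>0$. Also, $H=0$ on $[0,a]$. On $[1,\infty)$, the functions $h$ and $q$ are constant and $\gamma'=1$.

Let $(r,\omega)$ be polar coordinates on $\R^2$ or on $\Sph^2$, and put $\varrho=r$ or $\varrho=\sin r$, respectively. For a radial function $v$ and an integer $j\ge0$, write $\Lambda_jv=e^{-ij\omega}\Lambda(ve^{ij\omega})$. Then
\begin{equation}\label{mode}
\varrho^{2s}|\Lambda_jv|\le C(1+j)^{2s}\|v\|_*,\qquad\|v\|_*:=\sup\big(|v|+\varrho|v'|+\varrho^2|v''|\big).
\end{equation}
Indeed, the kernel depends only on the distance and is $O(\operatorname{dist}^{-2-2s})$, while the symmetric second differences of $ve^{ij\omega}$ are at most $C\|v\|_*\min\{1,(1+j)^2\operatorname{dist}^2/\varrho^2\}$. For a radial function $\psi$, set
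\[
\F_0[\psi]=-\gamma'(\psi)\Lambda_0\gamma(\psi)-h'(\psi)\Lambda_1h(\psi)-q'(\psi)\Lambda_2q(\psi).
\]

\begin{lem}\label{plane}
There are $Z>1$ and $b\in C_c^\infty((1,Z+2))$, with $b(Z+1)>0>b'(Z+1)$, such that the following holds for every small $\kappa>0$. There is a smooth function $\beta:[0,\infty)\to[0,Z+1]$, vanishing exactly on $[0,1]$ and equal to $Z+1$ near infinity, for which the operator
\[
\F_1[\psi]=\F_0[\psi]-\kappa^2b'(\psi)\Lambda_1b(\psi)
\]
on $\R^2$ satisfies $\inf_{r\ge1}r^{2s}\F_1[\beta]>0$.
\end{lem}
\begin{proof}
Let $w=(1+r^2)^{s-1}$. We use the classical identity $\Lambda w=c(1+r^2)^{-1-s}$, where $c>0$. Choose a smooth, convex, nonincreasing function $\Theta$ on $[0,1]$, with $\Theta(0)=1$, that vanishes exactly on $[w(2),1]$. Put $v=\Theta(w)$. By convexity, and because $\Theta$ is not affine,
\[
-\Lambda v>|\Theta'(w)|\,\Lambda w\qquad\text{everywhere}.
\]
It follows that $-\Lambda v\ge cr^{-2-2s}$ for $r\ge1$.

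Let $\beta_0$ be smooth and nondecreasing, vanishing exactly on $[0,1]$ and equal to $1$ on $[2,\infty)$. Put $\beta_1=\beta_0+Zv$. Since $v=0$ for $r\le2$,
\[
\F_0[\beta_1]=\F_0[\beta_0]+Z\gamma'(\beta_0)(-\Lambda v).
\]
At the point $x=(1,0)$ we have $\F_0[\beta_0]=\int h(\beta_0(y))\cos\omega_y\,K_0(x,y)\,dy$. This is positive because $K_0$ decreases strictly with the distance. Thus $\F_0[\beta_0]>0$ near $r=1$. On the rest of $[1,\infty)$, we have $\gamma'(\beta_0)\ge c$ and $|\F_0[\beta_0]|\le Cr^{-2-2s}$. Hence we can fix $Z$ so large that $\F_0[\beta_1]>0$ on $[1,\infty)$.

Choose any $b$ as in the statement. As $r\to\infty$, the dilates $\beta_1(r\,\cdot)$ converge to $Z+1$, boundedly and in $C^2_{\mathrm{loc}}(0,\infty)$. By scaling,
\[
-r^{2s}b'(\beta_1)\Lambda_1b(\beta_1)\to-b'(Z+1)b(Z+1)\int(1-\cos\omega_y)K_0(x,y)\,dy>0.
\]
So the new term has a positive lower bound, after multiplication by $r^{2s}$, outside a bounded interval independent of $\kappa$. On that interval $\F_0[\beta_1]$ dominates when $\kappa$ is small. Therefore $\inf_{r\ge1}r^{2s}\F_1[\beta_1]>0$.

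Finally, let $\beta=Z+1-(Z+1-\beta_1)\chi(r/R)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\|\beta-\beta_1\|_*\to0$ as $R\to\infty$. By \eqref{mode}, the lower bound persists for large $R$.
\end{proof}

We now add the corrugation and pass to the sphere. Define
\[
\F[\psi]=\F_1[\psi]-k^{-2}H'(\psi)\Lambda_kH(\psi),\qquad\psi_\rho(r)=\beta\Big(\frac{\sin r}\rho\Big).
\]

\begin{lem}\label{sphere}
Fix $\kappa$ and $\beta$ as in Lemma \ref{plane}. There are $c_0>0$, $\rho_0\in(0,1)$ and $k_0$ such that, on $\Sph^2$,
\[
\F[\psi_\rho]\ge c_0(\sin r)^{-2s}\qquad\text{whenever }k\ge k_0,\quad0<\rho\le\rho_0,\quad\sin r\ge\rho.
\]
\end{lem}
\begin{proof}
Put $X=\sin r/\rho$. The function $\psi_\rho$ equals $Z+1$ outside two polar caps of area $O(\rho^2)$. When $X$ is large, these caps are at distance at least $\frac12\sin r$ from $x=(r,0)$, and so
\[
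\F_1[\psi_\rho]=-\kappa^2b'(Z+1)b(Z+1)\int_{\Sph^2}(1-\cos\omega_y)K(x,y)\,dy+O\big(X^{-2}(\sin r)^{-2s}\big).
\]
The integral is at least $c(\sin r)^{-2s}$. Hence $(\sin r)^{2s}\F_1[\psi_\rho]\ge c$ for $X\ge X_0$, with $X_0$ independent of $\rho$.

For $1\le X\le X_0$, dilate by $1/\rho$ about the nearer pole. By \eqref{asym} and dominated convergence for the symmetric second differences, $(\sin r)^{2s}\F_1[\psi_\rho]$ converges uniformly to the planar expression $X^{2s}\F_1[\beta](X)$ as $\rho\to0$. Lemma \ref{plane} thus gives a positive lower bound in this range as well.

The norm $\|H(\psi_\rho)\|_*$ is bounded independently of $\rho$. By \eqref{mode}, the remaining term in $\F$ is at most $Ck^{2s-2}(\sin r)^{-2s}$ in absolute value. Since $s<1$, it is absorbed for large $k$.
\end{proof}

\subsection{Constructing the Target.}
Put $R=Z+3$. Surface groups are residually finite, so there is a closed hyperbolic surface $(\Sigma,g)$ containing an embedded disc of radius $R+3$. In polar coordinates about its center $o$, we have $g=d\psi^2+\sinh^2\psi\,d\omega^2$.

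Choose smooth radial functions $\chi_1,\chi_2,\chi_3:\Sigma\to[0,1]$ as follows. We require $\chi_1^2+\chi_2^2=1$, with $\chi_2$ vanishing exactly on $\{\psi\le R\}$ and $\chi_1$ vanishing outside $\{\psi<R+1\}$. We require $\chi_3=1$ on $\{\psi\le R+1\}$, $\chi_3=0$ outside $\{\psi<R+2\}$, and $|\chi_3'|\le2$. The map
\[
S=\Big(\int_0^\psi\chi_1\gamma',\ \chi_3he^{i\omega},\ \chi_3qe^{2i\omega}\Big),
\]
extended by a constant, is smooth on $\Sigma$. We claim that
\[
g-S^*g_{\mathrm{Euc}}-\chi_1^2H^2d\omega^2=\chi_2^2\,g'
\]
for a smooth Riemannian metric $g'$ on $\Sigma$. By \eqref{isom}, the left-hand side vanishes for $\psi\le R$, and equals $\chi_2^2(d\psi^2+H^2d\omega^2)$ for $R-1\le\psi\le R+1$. Farther out it is positive definite, because $\chi_3'^2(h^2+q^2)<1$ and $m<\psi$. We may extend $g'$ arbitrarily to the inner disc, which proves the claim.

Let $W=(W_1,\dots,W_l)$ be a smooth isometric embedding of $(\Sigma,g')$ into Euclidean space \cite{N2}. Define
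\[
\iota=\Big(S,\ \kappa be^{i\omega},\ \frac{\chi_1H}ke^{ik\omega},\ \frac{\chi_2}ke^{ikW_1},\dots,\frac{\chi_2}ke^{ikW_l},\ \frac{\chi_2}kW\Big).
\]
Then $\iota^*g_{\mathrm{Euc}}=g+\kappa^2g_1+k^{-2}g_2$, where $g_1$ and $g_2$ are smooth tensors independent of $\kappa$ and $k$. The map $\iota$ is injective. Indeed, it determines $\chi_2$; where $\chi_2>0$ it determines $W$, and where $\chi_2=0$ it determines $\gamma(\psi)$ and $h(\psi)e^{i\omega}$.

We fix $\kappa$ small and then $k$ large, so that Lemma \ref{sphere} applies, $\kappa|b'|\le1$, and $\iota^*g_{\mathrm{Euc}}$ is as close to $g$ in $C^2$ as we wish. Then $N=\iota(\Sigma)$ is an embedded surface with curvature close to $-1$. On the disc $\Omega=\{\psi<R\}$, the embedding is
\begin{equation}\label{model}
\iota=\big(\gamma,\ he^{i\omega},\ qe^{2i\omega},\ \kappa be^{i\omega},\ k^{-1}He^{ik\omega},\ 0\big).
\end{equation}

\subsection{Formation of the Singularity.}
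Identify $\Omega$ with a disc in $\mathbb C$ by normal coordinates, and take
\[
u_0(r,\omega)=\iota\big(\psi_0(r)e^{i\omega}\big),\qquad\psi_0=\psi_{\rho_0}+\tfrac12\sin r.
\]
This map is smooth and null-homotopic, and $0<\psi_0<Z+2$ on $(0,\pi)$. By \eqref{model}, rotations and reflections of $\Omega$ are induced by isometries of the ambient space. Uniqueness therefore gives $u=\iota(\psi(r,t)e^{i\omega})$ for as long as $u$ stays in $\iota(\Omega)$. Here $\psi$ is real and vanishes at $r=0$ and $r=\pi$. Taking the scalar product of \eqref{flow} with $\partial_\psi\iota$ yields
\begin{equation}\label{scalar}
|\partial_\psi\iota|^2\,\partial_t\psi=\F[\psi],\qquad1\le|\partial_\psi\iota|^2\le C.
\end{equation}

The heat flow on $\Sph^2$ acts on the profile $v$ of $ve^{ij\omega}$ through the operator $\partial_r^2+\cot r\,\partial_r-j^2/\sin^2r$. By the maximum principle, a nonzero, nonnegative profile becomes strictly positive on $(0,\pi)$. The same is then true for $S_t$. It also follows from the formula for $K$ that the kernels
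\[
K^{(j)}(r,r')=\int_0^{2\pi}K\big((r,0),(r',\omega)\big)\cos j\omega\,d\omega\qquad(r\ne r')
\]
satisfy $0\le K^{(j)}\le K^{(0)}$.

\begin{lem}\label{range}
For all $t<T_*$, the solution stays in $\iota(\Omega)$, and $0<\psi<Z+2$ on $(0,\pi)$.
\end{lem}
\begin{proof}
It suffices to prove the inequalities for as long as $u$ stays in $\iota(\Omega)$. Consider the component $z=h(\psi)e^{i\omega}$ of $u$. The $z$-plane is the tangent plane of $N$ at $\iota(o)$. Hence the $z$-component of a unit normal vector at $u$ is $O(|\psi|)=O(|z|)$. By \eqref{semi} and symmetry, $\partial_tz+\Lambda z=\nu z$, where $\nu$ is real, radial and bounded on compact time intervals. On such an interval, take $C\ge\sup|\nu|$. Every term of the Duhamel series for $e^{Ct}z$ has a nonnegative profile, and the first term has a positive one. Thus $\psi>0$ on $(0,\pi)$.

Suppose that $\psi$ reaches $Z+2$ for the first time at some point. There $\partial_t\psi\ge0$ and $h'=q'=b'=0$. Both $\gamma(\psi)$ and $H(\psi)\geq0$ attain their maxima at this point, and $\gamma(\psi)$ is not constant. So $\Lambda_0\gamma(\psi)>0$ and $\Lambda_kH(\psi)\ge0$. This gives $\F[\psi]<0$, contradicting \eqref{scalar}.
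\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
For $c_1>0$, define $\rho(t)^{2s}=\rho_0^{2s}-c_1t$ for $t<T_0:=\rho_0^{2s}/c_1$, and put $\underline\psi=\psi_{\rho(t)}$. With $X=\sin r/\rho(t)$,
\[
\partial_t\underline\psi=\frac{c_1}{2s}X^{1+2s}\beta'(X)(\sin r)^{-2s}.
\]
The function $\beta'$ has compact support. By Lemma \ref{sphere}, we can fix $c_1$ so small that
\begin{equation}\label{strict}
|\partial_\psi\iota|^2\,\partial_t\underline\psi<\F[\underline\psi]\qquad\text{where }\sin r\ge\rho(t),
\end{equation}
with the coefficient evaluated at $\underline\psi$.

We claim that $\psi>\underline\psi$ on $(0,\pi)$ for $t<\min\{T_0,T_*\}$. This holds at $t=0$. By Lemma \ref{range}, it also holds wherever $\sin r\le\rho(t)$. If the claim fails, there is therefore a first touching point, and $\sin r>\rho(t)$ there. At this point $\partial_t\psi\le\partial_t\underline\psi$, and $\psi-\underline\psi\ge0$ vanishes to second order. Consequently
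\[
\F[\psi](r)-\F[\underline\psi](r)=\int_0^\pi\!\!\int_{\underline\psi(r')}^{\psi(r')}\sum_{(\varphi,j)}\varphi'(\psi(r))\,\varphi'(\xi)\,K^{(j)}(r,r')\,d\xi\,\sin r'\,dr',
\]
where $(\varphi,j)$ runs over $(\gamma,0)$, $(h,1)$, $(q,2)$, $(\kappa b,1)$ and $(H/k,k)$. The integrals converge absolutely.

Only the term containing $b$ can be negative. When it is nonzero, both $\psi(r)$ and $\xi$ exceed $1$, so the term containing $\gamma$ equals $K^{(0)}$. Since $\kappa|b'|\le1$ and $0\le K^{(1)}\le K^{(0)}$, the sum is nonnegative. Thus $\F[\psi]\ge\F[\underline\psi]$ at the touching point. This contradicts \eqref{scalar} and \eqref{strict}, and proves the claim.

Now $\psi(0,t)=0$, while $\psi\ge Z+1$ at a point within distance $C\rho(t)$ of the pole once $\rho(t)$ is small. If $T_*>T_0$, this would give $\|\nabla u(\cdot,t)\|_{L^\infty}\ge c/\rho(t)\to\infty$ as $t\to T_0$, which is impossible for a smooth solution. Hence $T_*\le T_0$, and the gradient is unbounded by Proposition \ref{local}.
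\end{proof}

\section{Concluding Remarks}
The two theorems settle the order of the quantifiers for negatively curved targets and $n\ge2$. Each target has an interval of exponents $[s_0,1)$ on which the conclusions of Eells and Sampson hold for all data, and each exponent has a target for which they fail. In particular, the surface built in \S\ref{secblow} admits singular solutions for the given $s$ and none for exponents close enough to $1$.

We have not determined the optimal threshold for any particular target, even the round circle. Nor does Theorem \ref{reg} cover general targets of nonpositive curvature. The proof uses $\nabla^2f_p\ge f_pg$, which fails on a flat plane, and we can treat such targets only when the embedding is a product. Finally, the domain in Theorem \ref{blow} has dimension at least two, so the theorem does not answer Struwe's question \cite{St} about blowup of the half-harmonic flow from $\Sph^1$.

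\end{document}
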